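# A short proof of the Hilton–Milner theorem for set partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Wong determined the largest non-trivial $t$-intersecting families of partitions of an $n$-set, for $n$ large in terms of $t$. We prove their theorem, including the case of equality, by Markov's inequality and two union bounds. The proof uses no compression and no earlier intersection theorem. It also gives a stability statement.

## 1. Introduction

We regard a partition of $[n]=\{1,\dots,n\}$ as the set of its blocks, so $P\cap Q$ is the set of blocks common to $P$ and $Q$. A *singleton* is a block of size one, and
$$\sigma(P)=\{x:\{x\}\in P\}.$$
A family $\mathcal A$ of partitions of $[n]$ is *$t$-intersecting* if $|P\cap Q|\ge t$ for all $P,Q\in\mathcal A$. It is *non-trivial* if no $t$ singletons belong to all of its members.

Let $B_k$ be the number of partitions of $[k]$, and let $D_k$ be the number without singletons, with $B_0=D_0=1$ and $D_{-1}=0$. (In [5], $D_k$ is written $\tilde B_k$.) Throughout, $t\ge1$, $m=n-t$, and $\log$ denotes the logarithm to base 2.

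Let $Q(a,b)$ be the partition whose only non-singleton block is $\{a,b\}$. For a $t$-set $T\subseteq[n]$ and a point $b\notin T$, put
$$
\mathcal H(T,b)=\{P:\ T\subseteq\sigma(P),\ \ \sigma(P)\not\subseteq T\cup\{b\}\}\ \cup\ \{Q(a,b):a\in T\}.
$$

**Theorem 1 (Ku and Wong [5]).** *For $n\ge n_0(t)$, every non-trivial $t$-intersecting family $\mathcal A$ of partitions of $[n]$ satisfies*
$$|\mathcal A|\le B_{n-t}-D_{n-t}-D_{n-t-1}+t,$$
*with equality if and only if $\mathcal A=\mathcal H(T,b)$ for some $T$ and $b$.*

### Previous work

Theorem 1 is an analogue of the Hilton–Milner theorem [3]. It strengthens the theorem of Ku and Renshaw [4] that, for large $n$, a $t$-intersecting family of partitions has at most $B_{n-t}$ members. Kupavskii [6] proved the Ku–Renshaw theorem for $n\ge Ct\log^2t$ using spread approximations. Wen and Lv [7] proved a Hilton–Milner theorem for partitions with a prescribed number of blocks using $t$-covers.

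The only earlier proof of Theorem 1 that I know is the original one. It is built on the splitting operation of [4] and has three parts, each a case analysis. It shows that a largest non-trivial family can be compressed without becoming trivial. It classifies the compressed families, using the exact Erdős–Ko–Rado theorem of Frankl and Wilson [8]. It also shows that the compression can be undone.

### What is new

We replace all three parts by a direct count. The main observation is that partitions with more than $(t+4)\log(n+1)$ singletons are negligible, even compared with $D_{m-1}$. Once they are set aside, one union bound finds $T$. A second shows that every member of $\mathcal A$ lacking a singleton from $T$ is some $Q(a,b)$. This proves the following stronger statement with no extra work.

**Theorem 2.** *Fix $t\ge1$ and $0<\varepsilon\le1$. For all large $n$, every non-trivial $t$-intersecting family $\mathcal A$ of partitions of $[n]$ with*
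$$|\mathcal A|\ge B_m-D_m-(2-\varepsilon)D_{m-1}\tag{1}$$
*is contained in some $\mathcal H(T,b)$.*

Sections 2 and 3 contain the complete proof of Theorems 1 and 2. Section 4 is an optional complement. It shows that changing one step gives a threshold $n_0(t)$ polynomial in $t$, whereas the estimates in [5] require $n$ to be exponential in $t$.

Two of the ideas used are standard. The count in Step 2 and its variant in Section 4 adapt the covering argument that goes back to Erdős, Ko and Rado [2]; see [7] for its use with partitions. Finding the approximate structure first, and then weighing gains against losses, is the usual stability strategy, as in [1, 6].

## 2. Bell numbers

**Lemma 3.** *For $k\ge1$ the following hold.*

- (a) $B_{k-1}\le B_k\le kB_{k-1}$.
- (b) $\sum_P2^{|\sigma(P)|}=B_{k+1}$, *where $P$ ranges over the partitions of $[k]$.*
- (c) $kB_{k-1}\le B_k\log(k+1)$.
- (d) $D_k+D_{k-1}=B_{k-1}$.

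*Proof.* A partition of $[k-1]$ extends to $[k]$ in at least one and at most $k$ ways. This gives (a).

For $k\ge0$, choose a partition of $[k]$ and any set of its singletons, and merge the chosen singletons with the new point $k+1$ into one block. Every partition of $[k+1]$ arises exactly once, which gives (b). Choosing all the singletons produces exactly the partitions with no singleton other than possibly $\{k+1\}$. So $B_k=D_{k+1}+D_k$, which gives (d).

The average of $|\sigma(P)|$ over partitions of $[k]$ is $kB_{k-1}/B_k$. By convexity of $2^x$, (b) and (a),
$$2^{kB_{k-1}/B_k}\le B_{k+1}/B_k\le k+1.$$
This gives (c). ∎

Parts (a), (b) and (d) are classical. An estimate of the same order as (c) is derived in [6] from Dobiński's formula.

By (d), $B_{k-1}-B_{k-2}\le D_k\le B_{k-1}$ for $k\ge2$. Together with (c), this shows that for fixed $j\ge0$ and $k\to\infty$,
$$
B_{k-j}=O\!\left(\Big(\frac{\log k}{k}\Big)^{j}\right)B_k
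\qquad\text{and}\qquad D_k=(1-o(1))B_{k-1}.\tag{2}
$$

## 3. The proof

*Proof of Theorem 2.* All asymptotic notation refers to $n\to\infty$ with $t$ fixed, and is uniform in the families and partitions considered.

**Step 1. Few partitions have many singletons.**

Put $s=(t+4)\log(n+1)$. Call a partition *light* if it has at most $s$ singletons, and *heavy* otherwise. By Lemma 3(b), Lemma 3(a) and (2), the number of heavy partitions of $[n]$ is at most
$$
\frac{B_{n+1}}{2^{s}}\le\frac{(n+1)^{t+3}B_{m-2}}{(n+1)^{t+4}}=o(D_{m-1}).\tag{3}
$$
Let $\mathcal L$ be the family of light members of $\mathcal A$. By (1), (2) and (3),
$$|\mathcal L|\ge(1-o(1))B_m.\tag{4}$$

**Step 2. The members of $\mathcal L$ have $t$ common singletons.**

Suppose that no $t$ blocks belong to all members of $\mathcal L$. Fix $P_0\in\mathcal L$. For each set $X$ of $t$ blocks of $P_0$, fix $P_X\in\mathcal L$ with $X\not\subseteq P_X$. Every $P\in\mathcal L$ contains some such $X$. Since $|P\cap P_X|\ge t>|X\cap P_X|$, it also contains a block $C\in P_X\setminus X$.

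A light partition has at most $s$ singletons and at most $n$ other blocks. So there are $O(s^{t+1}n^j)$ pairs $(X,C)$ in which exactly $j$ of the $t+1$ blocks are not singletons. In any partition containing them, these blocks cover at least $t+1+j$ points, so at most $B_{m-1-j}$ partitions contain them. By (2),
$$
|\mathcal L|\le\sum_{j=0}^{t+1}O(s^{t+1}n^j)\,B_{m-1-j}
=O\!\left(\frac{(\log n)^{2t+3}}{n}\right)B_m,
$$
which contradicts (4).

Thus some $t$ blocks belong to all members of $\mathcal L$. They are all singletons, since otherwise $|\mathcal L|\le B_{m-1}=o(B_m)$. Let $T$ be their union, and put
$$\mathcal S=\{P:T\subseteq\sigma(P)\},\qquad\text{so that }|\mathcal S|=B_m.$$
All members of $\mathcal A\setminus\mathcal S$ are heavy. Hence (1) and (3) give
$$
|\mathcal S\setminus\mathcal A|=B_m-|\mathcal A|+|\mathcal A\setminus\mathcal S|
\le D_m+(2-\varepsilon+o(1))D_{m-1}.\tag{5}
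$$

**Step 3. Every $Q\in\mathcal A\setminus\mathcal S$ equals $Q(a,b)$ for some $a\in T$ and $b\notin T$.**

Given such a $Q$, let
$$U=\{x\in[n]\setminus T:\ |\sigma(Q)\cap(T\cup\{x\})|<t\}.$$
Since $T\not\subseteq\sigma(Q)$, the set $U$ contains every point outside $T\cup\sigma(Q)$.

Call $P$ a *test partition* if $\sigma(P)=T$, or $\sigma(P)=T\cup\{x\}$ for some $x\in U$. There are exactly $D_m+|U|D_{m-1}$ test partitions. They all lie in $\mathcal S$, and each shares fewer than $t$ singletons with $Q$.

A test partition in $\mathcal A$ must therefore share with $Q$ a block $C$ with $|C|\ge2$. Such a block avoids $T\cup\sigma(Q)$, so $C\subseteq U$. Thus there are at most $|U|$ possible blocks $C\in Q$. By Lemma 3 and (2), the number of test partitions containing a given one is at most
$$D_{m-|C|}+mD_{m-|C|-1}\le B_{m-3}+mB_{m-4}=o(D_{m-1}).$$
Consequently
$$|\mathcal S\setminus\mathcal A|\ge D_m+(1-o(1))\,|U|\,D_{m-1}.$$
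Comparing this with (5) gives $|U|\le1$ for large $n$.

If two points of $T$ lay outside $\sigma(Q)$, then $U$ would be all of $[n]\setminus T$. So exactly one point $a\in T$ lies outside $\sigma(Q)$, and all other points outside $\sigma(Q)$ belong to $U$. The block containing $a$ has a second point $b$. Hence $U=\{b\}$ and $Q=Q(a,b)$.

**Conclusion.** Since $\mathcal A$ is non-trivial, it has a member outside $\mathcal S$. By Step 3 this is some $Q(a,b)$ with $a\in T$ and $b\notin T$. A partition $P$ with $\sigma(P)=T$ or $\sigma(P)=T\cup\{b\}$ shares only $t-1$ blocks with $Q(a,b)$, so $P\notin\mathcal A$.

If $\mathcal A$ also contained $Q(a',b')$ with $a'\in T$ and $b'\notin T\cup\{b\}$, it would likewise omit every $P$ with $\sigma(P)=T\cup\{b'\}$. Then $|\mathcal S\setminus\mathcal A|\ge D_m+2D_{m-1}$, contrary to (5). Therefore $\mathcal A\subseteq\mathcal H(T,b)$. ∎

*Proof of Theorem 1.* Let $n\ge t+3$. By its definition, $\mathcal H(T,b)$ has $B_m-D_m-D_{m-1}+t$ members. It is $t$-intersecting:

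- two members of its first part share the singletons from $T$;
- a member of the first part shares with $Q(a,b)$ the singletons from $T\setminus\{a\}$ and a singleton outside $T\cup\{b\}$;
- $Q(a,b)$ and $Q(a',b)$ share at least $n-3\ge t$ singletons.

It is non-trivial because it contains $Q(x,b)$ for every $x\ne b$.

Any non-trivial $t$-intersecting family at least this large satisfies (1) with $\varepsilon=1$. For large $n$, Theorem 2 shows that it is contained in some $\mathcal H(T,b)$, and hence equal to it. ∎

By Lemma 3(d), the bound in Theorem 1 is simply $B_{n-t}-B_{n-t-1}+t$. This is less than $B_{n-t}$ for large $n$, so the Ku–Renshaw theorem follows as well.

## 4. Complement: a polynomial threshold

This section is not needed for Theorems 1 and 2.

**Proposition 4.** *There is an absolute constant $K$ such that Theorem 1 holds whenever $n\ge2$ and $n\ge K(t\log n)^3$. In particular, one may take $n_0(t)=O(t^3\log^3(t+1))$.*

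*Proof.* It suffices to carry out Section 3, with $\varepsilon=1$, along any sequence of pairs $(n,t)$ with $n\to\infty$ and $(t\log n)^3=o(n)$. The assumption that $t$ is fixed was used only in Step 2, to deduce from (4) that the members of $\mathcal L$ have $t$ common blocks. We prove this again.

Put $\rho=e\log(m+1)/m$. For $0\le k\le m$ we have
$$m(m-1)\cdots(m-k+1)\ge(m!)^{k/m}\ge(m/e)^k,$$
so Lemma 3(c) gives $B_{m-k}\le\rho^kB_m$. Give each block $C$ the weight $w(C)=\rho^{|C|-1}\le1$. A set $Y$ of at least $t$ blocks is then contained in at most
$$\rho^{|Y|-t}B_m\prod_{C\in Y}w(C)\tag{6}$$
partitions. The blocks of a light partition have total weight at most $W=s+n\rho=O(t\log n)$, and $tW^2\rho=o(1)$.

Choose $P_1,P_2\in\mathcal L$ so that $X=P_1\cap P_2$ has the least possible size $r\ge t$. A member of $\mathcal L$ that omits exactly $j$ blocks of $X$ contains at least $j$ blocks from each of the disjoint sets $P_1\setminus X$ and $P_2\setminus X$. By (6), the number of such members is at most
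$$\binom rjW^{2j}\rho^{r+j-t}B_m.$$
Summing over $j\ge0$ gives
$$|\mathcal L|\le\rho^{r-t}(1+W^2\rho)^rB_m\le(1+o(1))(2\rho)^{r-t}B_m,$$
so $r=t$ by (4). The terms with $j\ge1$ now sum to $\big((1+W^2\rho)^t-1\big)B_m=o(B_m)$. Hence at least $(1-o(1))B_m$ members of $\mathcal L$ contain $X$.

If some $P'\in\mathcal L$ did not contain $X$, each of these members would also contain a block of $P'\setminus X$. By (6) there would be at most $W\rho B_m=o(B_m)$ of them, a contradiction. So every member of $\mathcal L$ contains $X$. ∎
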